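\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs,hyperref}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\reg}{\mathbb R^N_{\rm reg}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sX}{\mathscr X}
\newcommand{\sD}{\mathscr D}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Non-tangential limits in Dunkl analysis]{On Non-tangential Limits, Area Integrals, and Local Elliptic Equations in Dunkl Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary: 31B25, 42B25; secondary: 33C52, 35J30}
\keywords{Rational Dunkl theory, local Fatou theorem, area integral, polyharmonic functions.}

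\begin{abstract}
We study the boundary behavior of solutions of $(\partial_t^2+\Delta_k)u=0$ in the upper half-space, where $\Delta_k$ is the Dunkl Laplacian of an arbitrary root system. Jiu and Li proved a local Fatou theorem on reflection-invariant boundary sets and asked how far the assumptions at the reflected points can be weakened. We find the necessary and sufficient condition. At almost every point where $u$ is non-tangentially bounded, it has a non-tangential limit exactly when one explicit weighted sum of its reflected values is $o(t^{-2})$. The bound $O(t^{-2})$ does not suffice, even if $u$ is bounded over all Weyl chambers but one. In contrast, finiteness of the area integral implies convergence almost everywhere with no assumption at the reflected points. This gives the Spencer--Stein theorem for every finite reflection group. We also determine where the area integrals are finite. The main tool is that, away from the reflecting hyperplanes, $u$ satisfies a scalar elliptic differential equation which contains no reflections.
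\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the state of the art}
Local Fatou theorems describe when information about a harmonic function inside a cone forces it to have a limit at the vertex. For $x\in\R^N$ and $a,h>0$, the truncated cone and the Lusin area integral are
\begin{equation}\label{eq:cone}
\Gamma_a^h(x)=\{(y,t)\in\R^{N+1}_+:\ \|y-x\|<at,\ 0<t<h\},
\end{equation}
\begin{equation}\label{eq:area}
\cA_{a,h}u(x)=\Big(\iint_{\Gamma_a^h(x)}|\nabla u(y,t)|^2\,t^{1-N}\,dy\,dt\Big)^{1/2}.
\end{equation}
Here and below, $\nabla$ and $\Delta$ are the Euclidean gradient and Laplacian in all $N+1$ variables. If $\Delta u=0$, then for almost every $x$,
\begin{equation}\label{eq:classical}
\begin{split}
u\text{ has a non-tangential limit at }x&\iff u\text{ is bounded in some }\Gamma_a^h(x)\\
&\iff \cA_{a,h}u(x)<\infty\text{ for some }a,h>0.
\end{split}
\end{equation}
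In the plane this goes back to Privalov, Marcinkiewicz and Zygmund, and Spencer. In higher dimensions it is due to Calder\'on \cite{Cal1,Cal2} and Stein \cite{St61}. Carleson \cite{Car} showed that a bound from below is already sufficient.

Analogues of \eqref{eq:classical} have recently been studied for the operators of Dunkl \cite{Dunkl}. A root system $R\subset\R^N$, with reflection group $G$ and multiplicity function $k$, determines the commuting operators
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}
\]
and the Dunkl Laplacian $\Delta_k=\sum_jT_j^2$. We put $\cL=\partial_t^2+\Delta_k$ and call a real function $u\in C^2(\R^{N+1}_+)$ \emph{$\cL$-harmonic} if $\cL u=0$. Jiu and Li \cite{JL1,JL} considered the area integral
\begin{equation}\label{eq:S}
S_{a,h}u(x)=\Big(\int_0^h\int_{\|y\|<at}\tau_x\big(\cL(u^2)\big)(y,t)\,t^{1-\mathbf N}\,dw(y)\,dt\Big)^{1/2},
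\end{equation}
where $\tau_x$ is the Dunkl translation, $dw$ is the Dunkl measure, and $\mathbf N$ is its homogeneous dimension. For a $G$-invariant measurable set $E\subset\R^N$ they proved the following.
\begin{enumerate}
\item[(a)] \textbf{Theorems of Calder\'on type:} If $u$ is non-tangentially bounded on $E$, then almost everywhere on $E$ it has a non-tangential limit and a finite area integral \eqref{eq:S}. See \cite[Theorems 1.2 and 1.3]{JL}.
\item[(b)] \textbf{A theorem of Spencer--Stein type:} If \eqref{eq:S} is finite on $E$, then $u$ is non-tangentially bounded almost everywhere on $E$, provided that $u$ is $G$-invariant or $G=\mathbb Z_2^N$. See \cite[Theorems 1.4 and 1.6]{JL}.
\end{enumerate}
Invariance of $E$ means that as much is assumed at every point $\sigma x$ as at $x$ itself. In \cite[\S1.4(c)]{JL}, Jiu and Li posed the problem of finding weaker requirements at the reflected points. Their work thus leaves two questions.
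\begin{itemize}
\item \textit{What exactly must be known at the reflected points for the local Fatou theorem to hold on an arbitrary measurable set?}
\item \textit{Does a finite area integral imply non-tangential convergence for every reflection group and every $\cL$-harmonic function?}
\end{itemize}

The closest later work is that of Chen, Han, Han, Li, and Wu. The revised version of \cite{CHHLW} takes up the problem of Jiu and Li for area integrals. Its authors assume that $u$ is non-tangentially bounded on an arbitrary measurable set and show that area integrals can remain finite although $u$ grows at the reflected points. They also treat \eqref{eq:S} in the half-plane (see Theorems 1.2 and 1.3 there). Global results on $\cL$-harmonic functions, including Poisson representations and the Fatou theorem for bounded functions, can be found in \cite{ADH} and \cite{DL}. To our knowledge, both questions above have remained open.

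\subsection{Main results}
We answer both questions for all root systems. The notation is explained in Section~\ref{sec:prelim}. Roots of multiplicity zero do not enter the operators and the other roots again form a root system, so we assume without loss of generality that $k>0$. We exclude the classical case $R=\emptyset$.

\begin{definition}
A point $x\in\R^N$ is regular if $\langle\alpha,x\rangle\ne0$ for all $\alpha\in R$. The set of regular points is denoted by $\reg$, and $\Omega=\reg\times(0,\infty)$. A cone at $x\in\reg$ is a set $\Gamma_a^h(x)$ with $\overline{B(x,ah)}\subset\reg$. A function has a non-tangential limit at $x$ if it tends to a finite limit as $(y,t)\to(x,0)$ in every cone at $x$.
\end{definition}

\begin{definition}
The reflected part of a function $u$ on $\R^{N+1}_+$ is
\begin{equation}\label{eq:R}
\cR u(x,t)=\sum_{\alpha\in R}k(\alpha)\frac{u(\sigma_\alpha x,t)}{\langle\alpha,x\rangle^2},\qquad (x,t)\in\Omega .
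\end{equation}
\end{definition}

The first theorem identifies the exact requirement at the reflected points.

\begin{theorem}\label{thm:fatou}
Let $u$ be $\cL$-harmonic. For almost every $x\in\R^N$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $u$ has a non-tangential limit at $x$;
\item $u$ is bounded in some cone at $x$, and $\lim_{t\to0}t^2\,\cR u(x,t)=0$;
\item in some cone at $x$, the function $u$ is bounded from below and $t^2\,\cR u(y,t)\to0$ as $t\to0$.
\end{enumerate}
\end{theorem}

The condition on $\cR u$ in (b) involves only the vertical lines over the points $\sigma_\alpha x$, and only one linear combination of the values on them. For $N=1$ it reads $u(-x,t)=o(t^{-2})$. No rate of convergence is needed. This is special to $\cL$-harmonic functions: near $t=0$, the function $g=\sin\log\log(1/t)$ is bounded and satisfies $t^2\Delta g\to0$, but it has no limit.

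The second theorem answers the second question. It needs no invariance of the set, and it uses only the Euclidean area integral over a single cone.

\begin{theorem}\label{thm:area}
Let $u$ be $\cL$-harmonic. For almost every $x\in\R^N$ the following are equivalent, and each of them implies that $u$ has a non-tangential limit at $x$:
\begin{enumerate}[\rm(a)]
\item $\cA_{a,h}u(x)<\infty$ for some $a,h>0$;
\item in some cone $\Gamma$ at $x$, the function $u$ is bounded from below and
\[
\iint_\Gamma|\cR u(y,t)|^2\,t^{3-N}\,dy\,dt<\infty .
\]
\end{enumerate}
\end{theorem}

The integral \eqref{eq:S} depends on the whole orbit of $x$. For $\sigma\in G$, let $\ell(\sigma)$ be the least number of reflections $\sigma_\alpha$, $\alpha\in R$, whose product is $\sigma$.

\begin{theorem}\label{thm:S}
Let $u$ be $\cL$-harmonic. For almost every $x\in\R^N$, we have $S_{a,h}u(x)<\infty$ for some $a,h>0$ if and only if $u$ has a non-tangential limit at $x$ and, for some cone $\Gamma$ at $x$,
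\begin{equation}\label{eq:length}
\iint_\Gamma|u(\sigma y,t)|^2\,t^{2\ell(\sigma)-1-N}\,dy\,dt<\infty\qquad\text{for all }\sigma\in G\setminus\{{\rm id}\}.
\end{equation}
\end{theorem}

The implications from boundedness to a finite area integral in Theorems~\ref{thm:area} and~\ref{thm:S}, and the case $N=1$ of Theorem~\ref{thm:S}, are of the kind studied in \cite{CHHLW}. We claim no priority where they overlap with that paper.

On invariant sets the conditions at the reflected points hold automatically. We obtain the equivalence of Jiu and Li without their restrictions on $G$ or $u$, together with the analogue of Carleson's theorem.

\begin{corollary}\label{cor:invariant}
Let $u$ be $\cL$-harmonic and let $E\subset\R^N$ be measurable and $G$-invariant. If one of the following holds for almost every $x\in E$, then all of them do:
\begin{enumerate}[\rm(a)]
\item $u$ has a non-tangential limit at $x$;
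\item $u$ is bounded from below in some cone at $x$;
\item $\cA_{a,h}u(x)<\infty$ for some $a,h>0$;
\item $S_{a,h}u(x)<\infty$ for some $a,h>0$.
\end{enumerate}
\end{corollary}

On general sets, the conditions on $\cR u$ cannot be dropped for any root system. In particular, $o(t^{-2})$ cannot be replaced by $O(t^{-2})$ in Theorem~\ref{thm:fatou}.

\begin{theorem}\label{thm:example}
Let $\mathcal C$ be an open Weyl chamber and let $E=\bigcup_{\alpha\in R}\sigma_\alpha(\mathcal C)$. There are $\cL$-harmonic functions $u_1,u_2$ which are bounded on $(\R^N\setminus\mathcal C)\times(0,\infty)$, satisfy $|u_i(x,t)|\le C(1+t^{-2})$ everywhere, and have the following properties:
\begin{enumerate}[\rm(a)]
\item $u_1$ has no limit in any cone at any point of $E$;
\item $u_2(\cdot,t)\to0$ uniformly on $\R^N\setminus\mathcal C$ as $t\to0$, but $\cA_{a,h}u_2(x)=\infty$ for all $x\in E$ and all $a,h>0$.
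\end{enumerate}
\end{theorem}

The main difficulty in Theorems~\ref{thm:fatou} and~\ref{thm:area} is that nothing is known about the individual functions $u(\sigma x,t)$, not even polynomial growth in $1/t$. Mean value formulas and maximum principles for $\cL$ involve all of them, so these tools are not available. We remove the reflections from the equation by an algebraic elimination. Let $\mathscr O$ be the real algebra generated by $1,x_1,\dots,x_N$ and the functions $\langle\alpha,x\rangle^{-1}$, $\alpha\in R$. Let $\sD$ be the ring of differential operators in $(x,t)$ with coefficients in $\mathscr O$, and write $u_\sigma(x,t)=u(\sigma x,t)$.

\begin{theorem}\label{thm:scalar}
For every family $(Q_\sigma)_{\sigma\in G}$ in $\sD$ there are an integer $m\ge1$ and an operator $P\in\sD$ of order at most $2m-1$ with the following property. If $u$ is $\cL$-harmonic and $f=\sum_{\sigma\in G}Q_\sigma u_\sigma$, then
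\begin{equation}\label{eq:scalar}
\Delta^mf=Pf\qquad\text{on }\Omega .
\end{equation}
\end{theorem}

This applies to $u$, to its derivatives, and to $\cR u$, and it gives interior estimates on a single Euclidean ball. It also shows that $\cR u$ is polyharmonic up to lower order terms. We use this to construct an explicit corrector, controlled by $t^2\cR u$, which transfers the problem to the Euclidean Laplacian.

The plan is as follows. Section~\ref{sec:prelim} collects known facts. Section~\ref{sec:cones} contains estimates in cones, and Section~\ref{sec:almost} extends \eqref{eq:classical} to functions with a small Laplacian. The corrector is constructed in Section~\ref{sec:corrector}. Theorems~\ref{thm:fatou} and~\ref{thm:area} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:S} and Corollary~\ref{cor:invariant} in Section~\ref{sec:S}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. The proof of Theorem~\ref{thm:scalar} does not depend on Sections~\ref{sec:cones}--\ref{sec:example} and is given in Section~\ref{sec:scalar}.

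The letters $C,c$ stand for positive constants. In estimates on a cone they may depend on the cone and on the function, but not on the point $(y,t)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions of the Dunkl theory}
We fix a reduced root system $R\subset\R^N$ with $\|\alpha\|^2=2$ for all $\alpha\in R$. The reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$, and $k:R\to(0,\infty)$ is $G$-invariant. We write
\[
w(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)},\quad dw=w(x)\,dx,\quad \mathbf N=N+\sum_{\alpha\in R}k(\alpha),\quad d(x,y)=\min_{\sigma\in G}\|\sigma x-y\| .
\]
The Weyl chambers are the components of $\reg$, and $G$ permutes them simply transitively.

By R\"osler \cite{Ro99}, the Dunkl kernel has the form $\int e^{\langle\eta,y\rangle}\,d\mu_x(\eta)$, where $\mu_x$ is a probability measure on the convex hull of the orbit $Gx$. For $\eta$ in this convex hull put
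\[
A(x,y,\eta)=\big(\|x\|^2+\|y\|^2-2\langle y,\eta\rangle\big)^{1/2}=\big(\|x\|^2-\|\eta\|^2+\|y-\eta\|^2\big)^{1/2}.
\]
The two expressions show, respectively, that
\begin{equation}\label{eq:A}
A(x,y,\eta)\ge d(x,y),\qquad |A(x,y,\eta)-A(x,y',\eta)|\le\|y-y'\| .
\end{equation}
For $F\in C^\infty(\R^N)$ and $\varphi\in C_c([0,\infty))$, R\"osler's formula for translates of radial functions gives
\[
\int\tau_xF(y)\,\varphi(\|y\|)\,dw(y)=\int F(y)\int\varphi(A(x,y,\eta))\,d\mu_x(\eta)\,dw(y)
\]
(see \cite{Ro03} and \cite[Proposition 3.1]{JL}). Letting $\varphi$ increase to the indicator function of $[0,r)$, we get
\begin{equation}\label{eq:Theta}
\int_{\|y\|<r}\tau_xF\,dw=\int F(y)\,\Theta_r(x,y)\,dw(y),\qquad \Theta_r(x,y)=\mu_x\{\eta:A(x,y,\eta)<r\}.
\end{equation}

\subsection{Dunkl Laplacian and \texorpdfstring{$\cL$}{L}-harmonic functions}
On $\Omega$ we have the explicit formula
\begin{equation}\label{eq:L}
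\cL u=\Delta u+\sum_{\alpha\in R}k(\alpha)\frac{\partial_\alpha u}{\langle\alpha,x\rangle}-q_0u+\cR u,\qquad q_0(x)=\sum_{\alpha\in R}\frac{k(\alpha)}{\langle\alpha,x\rangle^2}.
\end{equation}
The operator $\cL$ annihilates constants and commutes with the action of $G$. Every $\cL$-harmonic function $u$ is smooth \cite[Section 3]{JL}, and \eqref{eq:L} gives
\begin{equation}\label{eq:square}
\cL(u^2)=2|\nabla u|^2+\sum_{\alpha\in R}k(\alpha)\frac{(u-u_{\sigma_\alpha})^2}{\langle\alpha,x\rangle^2}.
\end{equation}
Put $\rho=w^{1/2}$, $q=q_0+\rho^{-1}\Delta\rho$, and $L=\Delta-q$. The functions $\rho>0$ and $q$ are smooth on $\reg$ and independent of $t$. Since $2\rho^{-1}\nabla_x\rho=\sum_\alpha k(\alpha)\alpha/\langle\alpha,x\rangle$, the equation $\cL u=0$ becomes
\begin{equation}\label{eq:conj}
L(\rho u)=-\rho\,\cR u\qquad\text{on }\Omega .
\end{equation}
We also use the following fact from \cite[Section 4]{Ro98}: if a real function $f\in C^2(\R^N)$ attains its global maximum at $x$, regular or not, then $\Delta_kf(x)\le0$.

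\subsection{Dunkl heat and Poisson semigroups}\label{sec:semigroups}
The kernel of $e^{s\Delta_k}$ is
\begin{equation}\label{eq:heat}
h_s(x,y)=c\,s^{-\mathbf N/2}\int e^{-A(x,y,\eta)^2/(4s)}\,d\mu_x(\eta),
\end{equation}
where $c$ depends only on $R$ and $k$. We need the bounds of Dziuba\'nski and Hejna.

\begin{theorem}[\cite{DH}]\label{thm:DH}
There is $C>0$ such that for all $x,y\in\R^N$ and $s>0$,
\[
C^{-1}e^{-d(x,y)^2/s}\Lambda(x,y,s)\le w(B(x,\sqrt s))\,h_s(x,y)\le Ce^{-d(x,y)^2/(8s)}\Lambda(x,y,s).
\]
Here
\[
\Lambda(x,y,s)=\sum\ \prod_{i=0}^{n-1}\Big(1+\frac{\|x-\sigma_{\alpha_i}\cdots\sigma_{\alpha_1}y\|}{\sqrt s}\Big)^{-2},
\]
and the sum runs over all sequences of roots $(\alpha_1,\dots,\alpha_n)$, $0\le n\le2|G|$, such that $\|x-\sigma_{\alpha_n}\cdots\sigma_{\alpha_1}y\|=d(x,y)$.
\end{theorem}

Let $x$ be regular, $y=\sigma x$, and $s\le2$. Every sequence in the sum then has $n\ge\ell(\sigma)$, its first $\ell(\sigma)$ factors are comparable to $s$, and some sequence has $n=\ell(\sigma)$. Hence, with constants depending on $x$,
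\begin{equation}\label{eq:heatorbit}
h_s(x,\sigma x)\sim s^{\ell(\sigma)-N/2},\qquad 0<s\le2 .
\end{equation}

The Poisson operators $P_t=e^{-t\sqrt{-\Delta_k}}$ form a semigroup of positive contractions on $L^\infty$, and $P_tf(x)$ is $\cL$-harmonic for every bounded real $f$ \cite[Section 5]{ADH}. If $f\in\mathcal S(\R^N)$, then $P_tf=\mathcal F^{-1}(e^{-t\|\cdot\|}\mathcal Ff)$, where $\mathcal F$ is the Dunkl transform. The transform preserves $\mathcal S(\R^N)$, and $\mathcal F^{-1}$ maps $L^1(dw)$ boundedly into $C_0(\R^N)$ \cite{dJ}. Thus, for such $f$, the function $P_tf(x)$ is continuous on $\R^N\times[0,\infty)$ and vanishes at infinity.

\subsection{Harmonic functions in Lipschitz domains}
The next theorem combines results of Hunt and Wheeden \cite{HW1,HW2} and Dahlberg \cite{Da77,Da80}. Convergence at $Y\in\partial D$ is understood in all regions $\{X\in D:\|X-Y\|<K\dist(X,\partial D)\}$, $K>1$.

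\begin{theorem}\label{thm:lip}
Let $H$ be a real harmonic function in a bounded Lipschitz domain $D\subset\R^{N+1}$, and let $\mathcal E(H)=\int_D|\nabla H(X)|^2\dist(X,\partial D)\,dX$.
\begin{enumerate}[\rm(A)]
\item If $H$ is bounded from below, or if $\mathcal E(H)<\infty$, then $H$ has a finite non-tangential limit almost everywhere on $\partial D$ with respect to surface measure.
\item If $H$ is bounded, then $\mathcal E(H)<\infty$.
\end{enumerate}
\end{theorem}

\section{Estimates in cones}\label{sec:cones}

We write $d\nu=t^{-N-1}dy\,dt$. With this notation, $\cA_{a,h}u(x)$ is the norm of $t\nabla u$ in $L^2(\Gamma_a^h(x),d\nu)$.

\subsection{Change of aperture}
Let $x$ be a density point of a measurable set $E$ and let $a>0$. As $(y,t)\to(x,0)$ in any cone at $x$, we have
\begin{equation}\label{eq:density}
\frac{|E\cap B(y,at)|}{|B(y,at)|}\to1\qquad\text{and}\qquad\frac{\dist(y,E)}t\to0 .
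\end{equation}
The following consequence is standard (compare \cite[Chapter VII]{St70}).

\begin{lemma}\label{lem:aperture}
Let $F$ be a real continuous function on $\Omega$. For almost every $x$ the following holds. If $F$ is bounded from below, is bounded, tends to zero, or belongs to $L^2(d\nu)$ in one cone at $x$, then it has the same property in every cone at $x$.
\end{lemma}

\begin{proof}
For rational $a,h>0$ and rational $\lambda$, let $E$ be the set of $x$ such that $\Gamma_a^h(x)$ is a cone on which $F\le\lambda$. If $x$ is a regular density point of $E$, then by \eqref{eq:density} each cone at $x$ is covered near its vertex by the cones $\Gamma_a^h(z)$, $z\in E$. There are countably many such sets $E$. Hence, for almost every $x$, the upper limit of $F$ at the vertex does not depend on the cone. The same holds for $-F$. This proves the first three assertions.

Now let $E$ be a bounded measurable set on which $\iint_{\Gamma_a^h(x)}F^2d\nu\le\lambda$, and put
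\[
W=\{(y,t):0<t<h,\ |E\cap B(y,at)|\ge\tfrac12|B(y,at)|\}.
\]
Integrating over $x\in E$ gives $\iint_WF^2t^{-1}dy\,dt<\infty$. By Fubini's theorem, for almost every $x$ we have $\iint_{W\cap\Gamma}F^2d\nu<\infty$ for all cones $\Gamma$ at $x$. If $x$ is a density point of $E$, then $\Gamma$ lies in $W$ near its vertex.
\end{proof}

\subsection{Admissible functions and interior estimates}

\begin{definition}
Let $x\in\reg$. For a continuous function $f$ on $\Omega$ and small $t>0$, put $f_a^*(t)=\sup_{\|y-x\|<at}|f(y,t)|$. We write
\begin{itemize}
\item $f\in\sB(x)$ if $f_a^*$ is bounded near $0$ for every $a>0$;
\item $f\in\sB_0(x)$ if $f_a^*(t)\to0$ as $t\to0$ for every $a>0$;
\item $f\in\sB_2(x)$ if $f\in\sB_0(x)$ and $f_a^*\in L^2(dt/t)$ near $0$ for every $a>0$.
\end{itemize}
The symbol $\sX$ denotes any one of $\sB,\sB_0,\sB_2$. For vector-valued functions the conditions are imposed on each component.
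\end{definition}

Each $\sX(x)$ is a vector space, and it is stable under multiplication by elements of $\sB(x)$. Moreover, $t^s\in\sB_2(x)$ for $s>0$, and every element of $\sB_2(x)$ lies in $L^2(\Gamma,d\nu)$ for all cones $\Gamma$ at $x$.

\begin{definition}
A function $f\in C^\infty(\Omega)$ is admissible if $\Delta^mf=Pf$ for some $m\ge1$ and some differential operator $P$ of order at most $2m-1$ whose coefficients are smooth on $\reg$ and independent of $t$.
\end{definition}

If $f$ is admissible, then so is $\rho f$, because $[\Delta^m,\rho]$ has order at most $2m-1$. Let $u$ be $\cL$-harmonic. By Theorem~\ref{thm:scalar}, the functions $u_\sigma$, their partial derivatives, $\cR u$, and $\rho\,\cR u$ are all admissible.

\begin{lemma}\label{lem:interior}
Let $f$ be admissible, $x\in\reg$, $s\in\R$, and $n\ge0$. If $t^sf\in\sX(x)$, then $t^{s+n}\nabla^nf\in\sX(x)$. If $t^sf\in L^2(\Gamma,d\nu)$ for every cone $\Gamma$ at $x$, then $t^{s+n}\nabla^nf\in\sB_2(x)$.
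\end{lemma}

\begin{proof}
Fix $a>0$ and a cone $\Gamma=\Gamma_{2a+1}^h(x)$ with $h\le1$. If $\|y-x\|<at$ and $t<h/2$, then the ball with center $(y,t)$ and radius $t/2$ lies in $\Gamma$. Rescale this ball to the unit ball. The equation for $f$ keeps its principal part $\Delta^m$, and the other coefficients are bounded with all their derivatives, uniformly in $(y,t)$. The interior estimates for elliptic equations \cite[Section 6]{Agmon} and the Sobolev embedding therefore give
\[
\big[(t^{s+n}\nabla^nf)_a^*(t)\big]^2\le C\iint_{\Gamma\cap\{t/2<\tau<2t\}}|\tau^sf(z,\tau)|^2\,d\nu(z,\tau),\qquad 0<t<h/2 .
\]
The $\nu$-measure of the region of integration does not depend on $t$. This settles the cases $\sB$ and $\sB_0$. If $t^sf\in L^2(\Gamma,d\nu)$, then the right-hand side tends to zero and is integrable with respect to $dt/t$. This proves the second assertion, which contains the case $\sB_2$ of the first.
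\end{proof}

\begin{lemma}\label{lem:vertical}
Let $\phi\in C^1(\Omega)$, $x\in\reg$, and $s>0$. If $t^{s+1}\partial_t\phi\in\sX(x)$, then $t^s\phi\in\sX(x)$.
\end{lemma}

\begin{proof}
Fix a cone $\Gamma_a^h(x)$. Let $\varepsilon=(t^{s+1}\partial_t\phi)_a^*$ on $(0,h)$ and $\varepsilon=0$ on $[h,\infty)$. For $(y,t)$ in the cone, the segment $\{y\}\times[t,h)$ lies in the cone. Integration along it gives
\[
(t^s\phi)_a^*(t)\le Ct^s+\int_1^\infty\varepsilon(\theta t)\,\theta^{-s-1}\,d\theta .
\]
The claim follows from dominated convergence and Minkowski's inequality.
\end{proof}

\section{Local Fatou theorems for almost harmonic functions}\label{sec:almost}

This section involves no Dunkl operators. The arguments use the usual sawtooth regions of \cite{Cal1,Car,St61}.

\begin{lemma}\label{lem:almost}
Let $g\in C^\infty(\Omega)$ be real. For almost every $x$ such that $t\Delta g$ is bounded in some cone at $x$, the following are equivalent:
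\begin{enumerate}[\rm(i)]
\item $g$ is bounded from below in some cone at $x$;
\item $g$ has a non-tangential limit at $x$;
\item $t\nabla g\in L^2(\Gamma,d\nu)$ for some cone $\Gamma$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (ii) implies (i). For each of the other implications, Lemma~\ref{lem:aperture} allows us to assume the hypotheses in every cone. Up to a null set, the set where they hold is a countable union of compact sets on which they hold uniformly. We therefore fix a compact set $E$ and numbers $h\in(0,1)$, $M>0$, such that $\operatorname{diam}E<h/10$, all points within distance $2h$ of $E$ are regular, and
\[
|\Delta g|\le M/t\quad\text{on}\quad D=\bigcup_{z\in E}\Gamma_1^h(z)=\{(y,t):\dist(y,E)<t<h\}.
\]
The convex sets $\Gamma_1^h(z)$, $z\in E$, contain a common ball. Hence $D$ is starlike with respect to a ball, and so it is a bounded Lipschitz domain. Its boundary contains $E\times\{0\}$. By \eqref{eq:density}, every cone at a density point of $E$ lies, near its vertex, in
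\[
D'=\{(y,t)\in D:\dist((y,t),\partial D)\ge t/2\}.
\]

Let $\mathcal G\ge0$ be the Green function of $-\Delta$ in $\R^{N+1}_+$, and put
\[
p(X)=\int_D\mathcal G(X,Y)\,\Delta g(Y)\,dY .
\]
Since $\int_{\R^N}\mathcal G((y,t),(z,\tau))\,dz=\min(t,\tau)\le\sqrt{t\tau}$, we have $|p|\le2M\sqrt t$. Also $\Delta p=-\mathbf 1_D\Delta g$. The interior gradient estimate for Poisson's equation gives $t|\nabla p|\le C\sqrt t$ for $t<h$. Thus $H=g+p$ is harmonic in $D$, and $p$ affects none of the properties (i)--(iii).

\emph{(i) implies (ii).} We may choose $E$ so that $g\ge-M$ on $D$. Then Theorem~\ref{thm:lip}(A) applies to $H$, and it gives (ii) at almost every density point of $E$.

\emph{(ii) implies (iii).} We may choose $E$ so that $|g|\le M$ on $D$. By Theorem~\ref{thm:lip}(B), $\iint_{D'}t|\nabla H|^2dy\,dt<\infty$. Fubini's theorem shows that $t\nabla H\in L^2(D'\cap\Gamma_1^h(x),d\nu)$ for almost every $x$. This gives (iii) at almost every density point of $E$.

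\emph{(iii) implies (ii).} We may choose $E$ inside a bounded set $E'$ on which $\cA_{2,h}g\le M$, in such a way that $|E'\cap B(z,r)|\ge\frac12|B(z,r)|$ for $z\in E$ and $r<h$. Then $|E'\cap B(y,2t)|\ge ct^N$ for $(y,t)\in D$, and therefore
\[
\iint_Dt|\nabla g|^2\,dy\,dt\le C\int_{E'}(\cA_{2,h}g)^2\,dz<\infty .
\]
Since $\dist((y,t),\partial D)\le t$, we obtain $\mathcal E(H)<\infty$. Theorem~\ref{thm:lip}(A) completes the proof.
\end{proof}

For one-sided bounds we must also allow a zero order term, whose size is not known in advance.

\begin{lemma}\label{lem:onesided}
Let $g\in C^\infty(\Omega)$ be real. Then $g$ has a non-tangential limit at almost every $x$ such that, in some cone at $x$, the function $g$ is bounded from below and $|\Delta g|\le C(|g|+1/t)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:aperture} to $g$ and to $|\Delta g|/(|g|+1/t)$. It then suffices to consider a compact set $E$ and $h\in(0,1)$ such that both bounds hold uniformly on
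\[
\{(y,t):\delta(y)<4t,\ 0<t<4h\},\qquad \delta(y)=\dist(y,E),
\]
and $\{\delta\le16h\}\subset\reg$. After adding a constant we have $g\ge1$, and hence $|\Delta g|\le Cg/t$, in this region. If $\delta(y)\le2t$ and $t\le2h$, the region contains the ball of radius $t/4$ about $(y,t)$. Harnack's inequality and the gradient estimate on this ball \cite[Theorems 8.20 and 3.9]{GT} give $t|\nabla g|\le Cg$ at $(y,t)$. At such points, $\phi=\log g$ therefore satisfies
\begin{equation}\label{eq:log}
\phi\ge0,\qquad t|\nabla\phi|\le C,\qquad|\nabla\phi|^2=\frac{\Delta g}g-\Delta\phi\le\frac Ct-\Delta\phi .
\end{equation}

Let $\zeta(s)=\min(1,(2-s)_+)$. For $0<\varepsilon<h$ define the Lipschitz function
\[
\chi(y,t)=\zeta(\delta(y)/t)\,\zeta(\varepsilon/t)\,\zeta(t/h).
\]
It has compact support in the set where \eqref{eq:log} holds. We have $|\nabla\chi|\le C/t$, and $\nabla\chi=0$ unless $t\in[\delta(y)/2,\delta(y)]\cup[\varepsilon/2,\varepsilon]\cup[h,2h]$. Hence $\iint|\nabla\chi|\le C$ uniformly in $\varepsilon$. Multiplying the last inequality in \eqref{eq:log} by $t\chi$ and integrating by parts, we get
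\[
\iint t\chi|\nabla\phi|^2\le C+\iint t\,\nabla\chi\cdot\nabla\phi-\iint\phi\,\partial_t\chi .
\]
The first integral on the right is bounded by \eqref{eq:log}. In the second, $\phi\,\partial_t\chi\ge0$ for $t<h$, and the part with $t\ge h$ is bounded. Letting $\varepsilon\to0$, we conclude that
\[
\int_E\int_0^ht\,|\partial_t\phi(x,t)|^2\,dt\,dx<\infty .
\]
For almost every $x\in E$, the Cauchy--Schwarz inequality now gives $\phi(x,t)\le C(1+\sqrt{\log(h/t)})$. Since $t|\nabla\phi|\le C$, this bound extends to $\Gamma_1^h(x)$. In that cone we thus have $g\le C/t$, so $t\Delta g$ is bounded by the hypothesis. Lemma~\ref{lem:almost} applies.
\end{proof}

\section{Construction of the corrector}\label{sec:corrector}

If $H$ is harmonic and $f=\partial_tH$, then $\Delta(\frac12tH)=f$. The solution $\frac12tH$ has the size of $t^2f$, without the logarithmic loss which occurs for general right-hand sides. The next lemma extends this to admissible functions. The construction is a variant of the Almansi expansion of polyharmonic functions (see \cite{ACL}).

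\begin{lemma}\label{lem:corrector}
Let $f$ be real and admissible. There is a real function $\omega\in C^\infty(\Omega)$ such that, for every $x\in\reg$ and every $\sX\in\{\sB,\sB_0,\sB_2\}$ with $t^2f\in\sX(x)$,
\begin{equation}\label{eq:corrector}
\omega\in\sX(x),\qquad t\nabla\omega\in\sX(x),\qquad t\,(L\omega-f)\in\sB(x).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Definition of $\omega$.}
Let $\Delta^mf=Pf$ as in the definition of admissibility, and put $f_j=L^{j-1}f$ for $j\ge1$. For $\phi\in C^\infty(\Omega)$ let
\[
I\phi(y,t)=\int_1^t\phi(y,\tau)\,d\tau .
\]
The map $\pi\mapsto\pi''+2\pi'$ is a bijection from the polynomials of degree at most $j$ vanishing at $0$ onto the polynomials of degree at most $j-1$. Hence there are real polynomials $\pi_j(z)=\sum_{i=1}^jc_{ij}z^i$ with
\begin{equation}\label{eq:poly}
\pi_1''+2\pi_1'=1,\qquad\pi_{j+1}''+2\pi_{j+1}'=-\pi_j .
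\end{equation}
We define
\[
\omega=\sum_{j=1}^m\sum_{i=1}^jc_{ij}\,t^iI^{2j-i}f_j .
\]

\textbf{Step 2: The size of $\omega$.}
Suppose that $t^2f\in\sX(x)$. By Lemma~\ref{lem:interior}, $t^{2j}f_j$ and $t^{2j+1}\nabla_yf_j$ belong to $\sX(x)$. Let $1\le i\le j$. Since $\partial_tI\phi=\phi$, repeated use of Lemma~\ref{lem:vertical} shows that
\[
t^iI^{2j-i}f_j,\qquad t^{i+1}I^{2j-i-1}f_j,\qquad t^{i+1}I^{2j-i}\nabla_yf_j
\]
belong to $\sX(x)$. All the exponents $s$ used here are positive because $i\ge1$. This proves the first two assertions of \eqref{eq:corrector}.

\textbf{Step 3: The equation for $\omega$.}
Write $\phi\equiv\psi$ if $\phi-\psi$ is a polynomial in $t$ with coefficients in $C^\infty(\reg)$. Such polynomials belong to $\sB(x)$, and they are preserved by $I$ and by multiplication by $t$. The coefficients of $L$ do not depend on $t$, so
\[
LI\phi=IL\phi+\partial_t\phi(\cdot,1).
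\]
By induction, $LI^n\phi\equiv I^nL\phi$. Put $e_{i,j}=t^iI^{2j-2-i}f_j$ for $0\le i\le j-1$. Then $e_{0,1}=f$, and for $1\le i\le j$ the Leibniz rule gives
\[
L(t^iI^{2j-i}f_j)\equiv i(i-1)\,e_{i-2,j}+2i\,e_{i-1,j}+e_{i,j+1},
\]
where the first term is absent if $i=1$. Let $\Pi_j$ be the linear map $z^i\mapsto e_{i,j}$ on polynomials of degree at most $j-1$. By \eqref{eq:poly}, the following sum telescopes:
\begin{equation}\label{eq:telescope}
L\omega\equiv\sum_{j=1}^m\big[\Pi_j(\pi_j''+2\pi_j')+\Pi_{j+1}(\pi_j)\big]=f+\sum_{i=1}^mc_{im}\,t^iI^{2m-i}f_{m+1}.
\end{equation}
Now $f_{m+1}=L^mf=(L^m-\Delta^m+P)f$, and the operator in parentheses has order at most $2m-1$. Lemma~\ref{lem:interior} gives $t^{2m+1}f_{m+1}\in\sB(x)$. By Lemma~\ref{lem:vertical}, $t^{i+1}I^{2m-i}f_{m+1}\in\sB(x)$ for $1\le i\le m$. Together with \eqref{eq:telescope}, this proves the last assertion of \eqref{eq:corrector}.
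\end{proof}

\section{Proofs of Theorems~\ref{thm:fatou} and~\ref{thm:area}}\label{sec:main}

Let $u$ be $\cL$-harmonic. We apply Lemma~\ref{lem:corrector} to the admissible function $f=-\rho\,\cR u$ and put $g=\rho u-\omega$. By \eqref{eq:conj}, $Lg=f-L\omega$. Hence, for every $x\in\reg$,
\begin{equation}\label{eq:transfer}
t^2\cR u\in\sX(x)\quad\Longrightarrow\quad\omega,\ t\nabla\omega\in\sX(x)\ \text{ and }\ t(\Delta g-qg)\in\sB(x).
\end{equation}
Moreover, \eqref{eq:L} shows that in every cone
\begin{equation}\label{eq:Rbound}
t^2|\cR u|\le C\big(t^2|\nabla^2u|+t^2|\nabla u|+t^2|u|\big).
\end{equation}
In both proofs we discard null sets, so that by Lemma~\ref{lem:aperture} any hypothesis made in one cone holds in all cones.

\begin{proof}[Proof of Theorem~\ref{thm:fatou}]
\emph{(a) implies (b) and (c).} Let $\lambda$ be the limit at $x$. The function $u-\lambda$ is $\cL$-harmonic, hence admissible, and it belongs to $\sB_0(x)$. By Lemma~\ref{lem:interior}, $t\nabla u$ and $t^2\nabla^2u$ belong to $\sB_0(x)$. Now \eqref{eq:Rbound} gives $t^2\cR u\in\sB_0(x)$.

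\emph{(b) implies (c).} Put $F=t^2\cR u$. If $u\in\sB(x)$, then $F\in\sB(x)$ by Lemma~\ref{lem:interior} and \eqref{eq:Rbound}. Applying Lemma~\ref{lem:interior} to $\cR u$, we get $t\nabla_yF\in\sB(x)$. By Egorov's theorem it suffices to consider a density point $x$ of a set $E$ on which $F(z,t)\to0$ uniformly as $t\to0$. Let $(y,t)\to(x,0)$ in a cone. By \eqref{eq:density} there is $z\in E$ with $\|z-y\|=o(t)$, and so
\[
|F(y,t)|\le|F(z,t)|+C\|z-y\|/t\to0 .
\]

\emph{(c) implies (a).} We have $t^2\cR u\in\sB_0(x)$, so $\omega\in\sB_0(x)$ by \eqref{eq:transfer}. Consequently, in a cone at $x$ the function $g=\rho u-\omega$ is bounded from below, and $|\Delta g|\le C(|g|+1/t)$. By Lemma~\ref{lem:onesided}, $g$ has a non-tangential limit at almost every such $x$. The same is then true of $u=(g+\omega)/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
\emph{(a) implies (b) and the existence of the limit.} The components of $\nabla u$ are admissible. By Lemma~\ref{lem:interior}, $t\nabla u$ and $t^2\nabla^2u$ belong to $\sB_2(x)$. Lemma~\ref{lem:vertical} with $s=1$ gives $tu\in\sB_2(x)$. Hence $t^2\cR u\in\sB_2(x)$ by \eqref{eq:Rbound}, which proves the integral condition in (b).

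By \eqref{eq:transfer}, $\omega$ and $t\nabla\omega$ belong to $\sB_2(x)$. It follows that $tg$ and $t\nabla g$ belong to $\sB_2(x)$, and that $t\Delta g\in\sB(x)$. By Lemma~\ref{lem:almost}, $g$ has a non-tangential limit at almost every such $x$. Since $\omega\in\sB_0(x)$, so does $u$. In particular, $u$ is bounded in every cone at $x$.

\emph{(b) implies (a).} The integral condition says that $t^2\cR u\in L^2(\Gamma,d\nu)$. By Lemma~\ref{lem:interior}, $t^2\cR u\in\sB_2(x)\subset\sB_0(x)$. By Theorem~\ref{thm:fatou}, $u$ has a non-tangential limit at almost every such $x$. By \eqref{eq:transfer}, so does $g$, and $t\Delta g\in\sB(x)$. Lemma~\ref{lem:almost} shows that, almost everywhere, $t\nabla g\in L^2(\Gamma,d\nu)$ for some cone $\Gamma$. The functions $t\nabla\omega$ and $tu$ also belong to this space. Hence so does
\[
t\nabla u=\rho^{-1}\big(t\nabla g+t\nabla\omega-tu\,\nabla\rho\big).\qedhere
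\]
\end{proof}

\section{Proof of Theorem~\ref{thm:S}}\label{sec:S}

We first compare \eqref{eq:S} with the sum of Euclidean integrals
\[
J_{a,h}(x)=\sum_{\sigma\in G}\iint_{\Gamma_a^h(x)}t^{2\ell(\sigma)+2}\,\cL(u_\sigma^2)\,d\nu .
\]
The comparison rests on bounds for $\mu_x$ near the orbit of $x$. Bounds of this kind appear in \cite{JL2,DH}; we derive the form we need from \eqref{eq:heatorbit}.

\begin{lemma}\label{lem:compare}
Let $x\in\reg$ and $a>0$. For all sufficiently small $h>0$ and every $\cL$-harmonic $u$,
\[
C^{-1}J_{a/2,h}(x)\le S_{a,h}u(x)^2\le CJ_{a,h}(x).
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in G$ and put $\gamma=\mathbf N-N+2\ell(\sigma)$. Let
\[
\Phi(s)=\int e^{-A(x,\sigma x,\eta)^2/(4s)}\,d\mu_x(\eta),\qquad M(r)=\mu_x\{\eta:A(x,\sigma x,\eta)\le r\}.
\]
By \eqref{eq:heat} and \eqref{eq:heatorbit}, $\Phi(s)\sim s^{\gamma/2}$ for $s\le2$. For every $K>0$ we have
\[
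M(r)\le e^{1/4}\Phi(r^2),\qquad\Phi(s)\le M(K\sqrt s)+e^{-K^2/8}\Phi(2s).
\]
Choosing $K$ large, we obtain $M(r)\sim r^\gamma$ for $r\le1$.

By \eqref{eq:A}, $\Theta_r(x,\cdot)$ vanishes outside $\bigcup_\sigma B(\sigma x,r)$. It is at most $M(2r)$ on $B(\sigma x,r)$ and at least $M(r/2)$ on $B(\sigma x,r/2)$. For small $r$ these balls are disjoint, and $w\sim1$ on them. By \eqref{eq:Theta},
\begin{equation}\label{eq:Skernel}
S_{a,h}u(x)^2=\int_0^h\int\cL(u^2)(y,t)\,\Theta_{at}(x,y)\,t^{1-\mathbf N}\,dw(y)\,dt,
\end{equation}
and the integrand is nonnegative by \eqref{eq:square}. It remains to insert the bounds for $\Theta_{at}$ and to substitute $y\mapsto\sigma y$ on the ball centered at $\sigma x$.
\end{proof}

Formula \eqref{eq:Skernel} also shows that the finiteness of $S_{a,h}u(x)$ does not depend on $h$.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
We again use Lemma~\ref{lem:aperture} to pass from one cone to all cones. Note that \eqref{eq:length} means $t^{\ell(\sigma)}u_\sigma\in L^2(\Gamma,d\nu)$.

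Suppose that $S_{a,h}u(x)<\infty$. By Lemma~\ref{lem:compare}, \eqref{eq:square}, and Lemma~\ref{lem:interior}, for almost every such $x$ we have
\[
t^{\ell(\sigma)+1}\nabla u_\sigma\in\sB_2(x)\qquad\text{for all }\sigma\in G .
\]
For $\sigma={\rm id}$, Theorem~\ref{thm:area} gives the non-tangential limit almost everywhere. For $\sigma\ne{\rm id}$, Lemma~\ref{lem:vertical} with $s=\ell(\sigma)$ gives \eqref{eq:length}.

Conversely, suppose that $u$ has a non-tangential limit at $x$ and that \eqref{eq:length} holds. For $\sigma\ne{\rm id}$, Lemma~\ref{lem:interior} gives $t^{\ell(\sigma)+1}\nabla u_\sigma\in\sB_2(x)$. Since $\ell(\sigma_\alpha)=1$, we have $t\,\cR u\in L^2(\Gamma,d\nu)$. Thus $t\nabla u\in L^2(\Gamma,d\nu)$ for almost every such $x$, by Theorem~\ref{thm:area}.

Finally, $\ell(\sigma\sigma_\alpha)\le\ell(\sigma)+1$. Hence \eqref{eq:length} and the boundedness of $u$ in $\Gamma$ imply
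\[
t^{\ell(\sigma)+1}(u_\sigma-u_{\sigma\sigma_\alpha})\in L^2(\Gamma,d\nu)\qquad\text{for all }\sigma\in G,\ \alpha\in R .
\]
Applying \eqref{eq:square} to each $u_\sigma$, we find that $J_{a,h}(x)<\infty$ for some $a,h$. Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:invariant}]
Assume (a). Since $E$ is $G$-invariant, all the functions $u_\sigma$ are bounded in the cones at almost every $x\in E$. Thus (b) and \eqref{eq:length} hold, and Theorem~\ref{thm:S} gives (d). Lemma~\ref{lem:compare} shows that (d) implies (c), and Theorem~\ref{thm:area} shows that (c) implies (a).

Assume (b). For almost every $x\in E$, all the functions $u_\sigma$ are bounded from below in a common cone at $x$. Their sum $\bar u$ is $\cL$-harmonic and $G$-invariant, so $\cR\bar u=q_0\bar u$. By \eqref{eq:conj}, $\Delta(\rho\bar u)=(q-q_0)\rho\bar u$. By Lemma~\ref{lem:onesided}, $\bar u$ has a non-tangential limit almost everywhere on $E$. At such points each $u_\sigma$ is also bounded from above in a cone. Hence $u$ and $\cR u$ are bounded in that cone, and Theorem~\ref{thm:fatou} gives (a).
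\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

The model is the familiar bounded biharmonic function $\sum_j\lambda_jt\,e^{-\lambda_jt}\cos(\lambda_jx_1)$ with lacunary frequencies $\lambda_j$, which has no non-tangential limits. We produce such a series over $E$ by placing large oscillating boundary data in $\mathcal C$.

Let $R_+$ be the set of roots which are positive on $\mathcal C$. Let $\vartheta(s)=e^{-1/s}$ for $s>0$ and $\vartheta(s)=0$ for $s\le0$. Put
\[
\psi(x)=e^{-\|x\|^2}\prod_{\alpha\in R_+}\vartheta(\langle\alpha,x\rangle),\qquad\Psi=\tfrac12\Delta_k\psi .
\]
Then $\psi\in\mathcal S(\R^N)$ is positive on $\mathcal C$, and it vanishes with all its derivatives outside $\mathcal C$. The function $\Psi$ is bounded and continuous, and
\begin{equation}\label{eq:Psi}
\Psi(x)=\frac12\sum_{\alpha\in R}k(\alpha)\frac{\psi(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}>0\qquad\text{for }x\in E .
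\end{equation}

\begin{lemma}\label{lem:block}
For $\lambda\ge1$ let $v_\lambda(\cdot,t)=P_t\big(\lambda^2\psi\cos(\lambda\|\cdot\|)\big)$. There is $C>0$, independent of $\lambda$, such that for all $t>0$,
\begin{align}
|v_\lambda(x,t)|&\le C\big(\lambda^2e^{-\lambda t/2}+\lambda^{-1}\big),&&x\in\R^N,\label{eq:block1}\\
\big|v_\lambda(x,t)-\Psi(x)\,\lambda t\,e^{-\lambda t}\cos(\lambda\|x\|)\big|&\le C\min(t,\lambda^{-1}),&&x\notin\mathcal C.\label{eq:block2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=\|x\|$ and $Z=2\partial_r+(\mathbf N-1)/r$. The Schwartz functions vanishing to infinite order at the origin form a space which contains $\psi$. This space is preserved by $Z$, by $\Delta_k$, and by multiplication by $e^{i\lambda r}$. Since $e^{i\lambda r}$ is radial, \eqref{eq:L} gives, with $s=\lambda t$,
\[
\cL\big(e^{i\lambda r-s}b(x,s)\big)=e^{i\lambda r-s}\big[\lambda^2(\partial_s^2-2\partial_s)b+i\lambda Zb+\Delta_kb\big].
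\]
We take $b=\lambda^2b_0+\lambda b_1+b_2$, where
\[
b_0=\psi,\qquad b_1=\frac i2\,s\,Z\psi,\qquad b_2=\frac s2\,\Delta_k\psi-\frac{s^2+s}8\,Z^2\psi .
\]
The terms of order $\lambda^4$, $\lambda^3$, and $\lambda^2$ in the bracket cancel, and what remains is $\lambda(iZb_2+\Delta_kb_1)+\Delta_kb_2$. Thus $\tilde v=\operatorname{Re}(e^{i\lambda r-s}b)$ satisfies
\[
|\tilde v|\le C\lambda^2e^{-\lambda t/2},\qquad|\cL\tilde v|\le C_0\lambda e^{-\lambda t/2},\qquad\tilde v(\cdot,0)=\lambda^2\psi\cos(\lambda r).
\]
For $x\notin\mathcal C$ we have $\tilde v=\Psi\,\lambda t\,e^{-\lambda t}\cos(\lambda r)$.

By Section~\ref{sec:semigroups}, $v_\lambda-\tilde v$ is continuous on the closed half-space and vanishes for $t=0$ and at infinity. Put $\beta(t)=5C_0\lambda^{-1}(1-e^{-\lambda t/2})$. Then
\[
\cL\big(\pm(v_\lambda-\tilde v)-\beta\big)\ge\tfrac14C_0\lambda e^{-\lambda t/2}>0 .
\]
If $\pm(v_\lambda-\tilde v)-\beta$ were positive somewhere, it would attain its global maximum at a point with $t>0$. At that point the left-hand side would be at most zero, a contradiction. Hence $|v_\lambda-\tilde v|\le\beta\le C\min(t,\lambda^{-1})$, and both estimates follow.
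\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\lambda_j=2^{j^2}$ and $u=\sum_{j\ge1}c_jv_{\lambda_j}$, where $c_j=1$ for $u=u_1$ and $c_j=j^{-1/2}$ for $u=u_2$. By \eqref{eq:block1}, the series converges uniformly on $\{t\ge t_0\}$ for each $t_0>0$, and $|u|\le C(1+t^{-2})$. Consequently $u(\cdot,t_0+t)=P_t(u(\cdot,t_0))$, so $u$ is $\cL$-harmonic. Summing \eqref{eq:block2}, we get
\begin{equation}\label{eq:series}
u(y,t)=\Psi(y)\sum_{j\ge1}c_j\,\lambda_jt\,e^{-\lambda_jt}\cos(\lambda_j\|y\|)+O\big(\min(1,\sqrt t)\big),\qquad y\notin\mathcal C .
\end{equation}
The sums $\sum_j\lambda_jt\,e^{-\lambda_jt}$ are uniformly bounded. Hence $u$ is bounded over $\R^N\setminus\mathcal C$, and it tends to zero uniformly there when $c_j\to0$.

Fix $x\in E$ and $a,h>0$, and put $B_j=B(x,a/\lambda_j)$. For large $j$, the cylinders $K_j=B_j\times[1/\lambda_j,2/\lambda_j]$ are disjoint subsets of $\Gamma_a^h(x)$, and $B_j\subset E$. On $K_j$, all terms of \eqref{eq:series} other than the $j$th contribute $O(4^{-j})$ in total. Therefore, for $y\in B_j$,
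\[
\delta_j(y):=u(y,1/\lambda_j)-u(y,2/\lambda_j)=c_j(e^{-1}-2e^{-2})\Psi(y)\cos(\lambda_j\|y\|)+O(4^{-j}).
\]
For $y=x+z/\lambda_j\in B_j$ we have $\lambda_j\|y\|=\lambda_j\|x\|+\langle x,z\rangle/\|x\|+O(1/\lambda_j)$. Also $\min_\theta\int_{\|z\|<a}\cos^2(\theta+z_1)\,dz>0$. In view of \eqref{eq:Psi}, it follows that
\begin{equation}\label{eq:osc}
\frac1{|B_j|}\int_{B_j}\delta_j(y)^2\,dy\ge c\,c_j^2\qquad\text{for large }j .
\end{equation}
If $u_1$ had a limit in $\Gamma_a^h(x)$, then $\sup_{B_j}|\delta_j|$ would tend to zero, contrary to \eqref{eq:osc}. This proves (a). For $u_2$, the Cauchy--Schwarz inequality in $t$ and \eqref{eq:osc} give
\[
\iint_{K_j}|\partial_tu_2|^2\,t^{1-N}\,dy\,dt\ge c/j .
\]
Summing over $j$ proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:scalar}}\label{sec:scalar}

We combine two known devices. The first is to regard the reflected copies of a function as the components of one vector, as in \cite{RdJ} and in the chamber lifting of \cite{CHHLW}. The second is the finite generation of symbol modules, which underlies the theory of characteristic varieties of $D$-modules (see \cite[Chapter 2]{HTT}). We give a direct argument based on Hilbert's basis theorem.

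The \emph{order} of a row vector $Q\in\sD^{|G|}$ is the largest order of its entries. If this order is $l$, the \emph{symbol} of $Q$ is obtained by keeping the terms of order $l$ and replacing the derivatives by commuting variables $\xi=(\xi_1,\dots,\xi_{N+1})$. It is an element of $\mathscr O[\xi]^{|G|}$, homogeneous of degree $l$ in $\xi$.

\begin{lemma}\label{lem:noether}
Let $\mathscr N$ be a left $\sD$-submodule of $\sD^{|G|}$. There are $Y_1,\dots,Y_p\in\mathscr N$ such that, for every $l\ge0$, each $Y\in\mathscr N$ of order at most $l$ can be written as $Y=\sum_iA_iY_i$ with $A_i\in\sD$ of order at most $l$.
\end{lemma}

\begin{proof}
The commutative algebra $\mathscr O[\xi]$ is finitely generated over $\R$, hence Noetherian. The submodule of $\mathscr O[\xi]^{|G|}$ generated by the symbols of the nonzero elements of $\mathscr N$ is therefore generated by finitely many of these symbols. Let them be the symbols of $Y_1,\dots,Y_p$, of orders $l_1,\dots,l_p$.

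Let $Y\in\mathscr N$ have order $l$. Its symbol is a combination of the symbols of the $Y_i$ with coefficients $a_i\in\mathscr O[\xi]$. Taking homogeneous parts, we may assume that $a_i$ is homogeneous of degree $l-l_i$, and zero if $l<l_i$. Choose $A_i\in\sD$ with symbol $a_i$. Then $Y-\sum_iA_iY_i$ belongs to $\mathscr N$ and is either zero or of order less than $l$. The lemma follows by induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $U$ be the column vector $(u_\sigma)_{\sigma\in G}$. Each $u_\sigma$ is $\cL$-harmonic, so \eqref{eq:L} gives
\[
\Delta u_\sigma=-\sum_{\alpha\in R}k(\alpha)\Big(\frac{\partial_\alpha u_\sigma}{\langle\alpha,x\rangle}-\frac{u_\sigma-u_{\sigma\sigma_\alpha}}{\langle\alpha,x\rangle^2}\Big)\qquad\text{on }\Omega .
\]
In other words, $\Delta U=\mathcal MU$, where $\mathcal M$ is a fixed matrix over $\sD$ whose entries have order at most one.

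Let $Q^{(0)}=(Q_\sigma)_{\sigma\in G}$ have order at most $n$, and define the row vectors
\[
Q^{(j+1)}=[\Delta,Q^{(j)}]+Q^{(j)}\mathcal M,\qquad j\ge0,
\]
where the commutator is taken in each entry. Each step raises the order by at most one. By induction,
\begin{equation}\label{eq:powers}
\Delta^jf=Q^{(j)}U,\qquad\text{and }Q^{(j)}\text{ has order at most }n+j .
\end{equation}

Apply Lemma~\ref{lem:noether} to the left submodule $\mathscr N$ generated by all the $Q^{(j)}$. Each $Y_i$ is a finite sum $\sum_jC_{ij}Q^{(j)}$ with $C_{ij}\in\sD$. By \eqref{eq:powers},
\[
Y_iU=B_if,\qquad\text{where }B_i=\sum_jC_{ij}\Delta^j\in\sD .
\]
Let $b\ge0$ be an integer bounding the orders of $B_1,\dots,B_p$, and put $m=n+b+1$. By Lemma~\ref{lem:noether}, $Q^{(m)}=\sum_iA_iY_i$ with $A_i$ of order at most $n+m$. Therefore
\[
\Delta^mf=Q^{(m)}U=\sum_iA_iY_iU=\Big(\sum_iA_iB_i\Big)f .
\]
The operator $P=\sum_iA_iB_i$ has order at most $n+m+b=2m-1$. Neither $m$ nor $P$ depends on $u$, so \eqref{eq:scalar} holds as stated.
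\end{proof}

\end{document}
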